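\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\ts}{\mathsf{S}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[Rank zero Segre integrals via translations]{Rank zero Segre integrals via translations of an elliptic curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

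\begin{abstract}
We give a short geometric proof of Yuan's theorem that the Segre integrals of the structure sheaf of a plane cubic vanish. The proof works for a smooth curve of genus one on any surface. The Marian--Oprea--Pandharipande formula for the rank zero Segre series follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Segre series of tautological classes.}
If $X$ is a smooth projective variety and $\beta$ lies in its Grothendieck group $K(X)$, the \emph{Segre classes} $s_i(\beta)$ are the graded pieces of $s(\beta):=c(\beta)^{-1}$, where $c(\beta)$ is the total Chern class.

Throughout, $S$ is a smooth projective complex surface. Its Hilbert scheme of $n$ points $S^{[n]}$ is smooth and projective of dimension $2n$ \cite{Fo}. Write $\Sigma\subset S^{[n]}\times S$ for the universal subscheme and $p,q$ for the projections to $S^{[n]}$ and $S$. A vector bundle $V$ of rank $r$ on $S$ gives a vector bundle $V^{[n]}:=p_*(q^*V|_{\Sigma})$ of rank $nr$, and this construction extends additively to a map $K(S)\to K(S^{[n]})$, $\alpha\mapsto\alpha^{[n]}$. The \emph{Segre series} of $\alpha$ is
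\[\ts_\alpha(z):=\sum_{n\geq0}z^n\int_{S^{[n]}}s_{2n}(\alpha^{[n]}).\]
Ellingsrud, G\"ottsche and Lehn showed that it factors.

\begin{thm}[Theorem 4.2 in \cite{EGL}]\label{egl}
For each $r\in\bz$ there exist $A_0,\dots,A_4\in1+z\bq[[z]]$ such that for every $S$ and every $\alpha\in K(S)$ of rank $r$,
\[\ts_\alpha=A_0^{c_2(\alpha)}A_1^{c_1(\alpha)^2}A_2^{\chi(\mo_S)}A_3^{c_1(\alpha).K_S}A_4^{K_S^2}.\]
\end{thm}

From now on $r=0$ and $z=t(1+t)$. Taking $\alpha=0$ on $\p^2$ and on $\p^1\times\p^1$ gives $A_2=A_4=1$. Marian, Oprea and Pandharipande proved (Theorem 1 in \cite{MOP}) that
\begin{equation}\label{a01}
A_0=(1+t)^{-1},\qquad A_1=(1+2t)^{\frac12},
\end{equation}
and they predicted the remaining series.

\begin{con}[Conjecture 2 in \cite{MOP}]\label{conj}
For $r=0$ one has $A_3=A_0A_1$.
\end{con}

Yuan \cite{Yu} proved the conjecture by showing that $\ts_{\mo_C}=1$ for a cubic $C\subset\p^2$. That proof runs the recursion of \cite{EGL} from $S^{[n+1]}$ to $S^{[n]}$, and finds the cancellation through a long analysis of four operators and their iterated commutators. G\"ottsche and Mellit \cite{GM} then computed $A_3$ in every rank, using torus localization and identities for Macdonald polynomials. Their formula is an input to the recent determination of $A_4$ by Li, Liu and Shi \cite{LLS}.

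\subsection{Results.}
We prove Yuan's theorem by a dimension count, in the following more general form.

\begin{thm}\label{main}
Let $C$ be a curve on $S$ that is linearly equivalent to a smooth connected curve of genus one, and let $\alpha=[\mo_C]\in K(S)$. Then
\[\int_{S^{[n]}}s_{2n}(\alpha^{[n]})=0\qquad\text{for every }n\geq1.\]
In particular this holds for $S=\p^2$ and every $C\in|-K_S|$.
\end{thm}

The last assertion is Theorem 1.3 in \cite{Yu}. Our proof treats each $n$ directly, and uses neither Theorem \ref{egl} nor (\ref{a01}). The rank zero series is then deduced as in \cite{Yu}.

\begin{coro}\label{cor}
Conjecture \ref{conj} is true, and every $\alpha\in K(S)$ of rank zero satisfies
\[\ts_\alpha(z)=(1+t)^{-c_2(\alpha)-c_1(\alpha).K_S}\,(1+2t)^{\frac{c_1(\alpha)^2+c_1(\alpha).K_S}{2}}.\]
When $c_1(\alpha)$ is the class of a smooth curve of genus $g$, this reads
\[\ts_\alpha(z)=\left(\frac{1+2t}{1+t}\right)^{g-1}(1+t)^{\chi(\alpha)}.\]
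\end{coro}

\begin{proof}
The structure sheaf of a plane cubic has $c_2=c_1^2=9$ and $c_1.K_{\p^2}=-9$. Theorems \ref{egl} and \ref{main} therefore give $(A_0A_1/A_3)^9=1$. As $A_0A_1/A_3$ has constant term $1$, we get $A_3=A_0A_1$. Together with (\ref{a01}) this is the first formula. The second follows from adjunction, $c_1(\alpha)^2+c_1(\alpha).K_S=2g-2$, and Riemann--Roch, $\chi(\alpha)=\frac12(c_1(\alpha)^2-c_1(\alpha).K_S)-c_2(\alpha)$.
\end{proof}

\subsection{Notations \& Conventions.}\label{NC}
All schemes are projective over $\bc$, and $\mathrm{CH}_k$ denotes the Chow group of $k$-cycles. Besides the projection formula, we use the following standard facts.
\begin{itemize}
\item[(a)] For a coherent sheaf $\mf$ on $X$, put $\p(\mf):=\operatorname{Proj}(\operatorname{Sym}\mf)$ and $h_\mf:=c_1(\mo_{\p(\mf)}(1))$. The fibre of $\p(\mf)$ over a closed point $x$ is the space of one-dimensional quotients of $\mf\otimes\bc(x)$. A morphism $f:Y\to X$ and a surjection $f^*\mf\to\mg$ induce a morphism $\p(\mg)\to\p(\mf)$ over $f$, which pulls $\mo(1)$ back to $\mo(1)$.

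\item[(b)] For a finite morphism $Z\to X$, let $\mr(Z)$ be the direct image of $\mo_Z$ on $X$. Direct image by a finite morphism is exact and commutes with arbitrary base change. In particular a closed subscheme $W\subset Z$ gives a surjection $\mr(Z)\to\mr(W)$.

\item[(c)] If $\mb$ is a vector bundle of rank $n$ on a smooth variety $X$ and $\pi:\p(\mb)\to X$ is the projection, then $\pi_*(h_\mb^{\,n-1+j})=(-1)^js_j(\mb)$ (\S\S3.1--3.2 in \cite{Fu}, applied to $\mb^\vee$).

\item[(d)] Given any section of a vector bundle of rank $n$ on a variety of dimension $d$, the top Chern class of the bundle is represented by a $(d-n)$-cycle on the zero scheme of the section (Proposition 14.1(a) in \cite{Fu}). The zero scheme may have any dimension.
\end{itemize}

Here is the idea of the proof. The Segre integral is the degree of $h^{2n-1}$ on a cycle of pairs $(\xi,\lambda)$, where $\xi\in S^{[n]}$, $\lambda$ is a one-dimensional quotient of $H^0(\mo_{\xi\cap C})$, and $h$ is the first Chern class of the line bundle formed by these quotients. Now $\xi\cap C$ lies in a divisor of degree $n$ on $C$. Such divisors together with a quotient depend on $2n-1$ parameters, and up to translation on only $2n-2$. This forces the degree to be zero.

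We construct the cycle in \S\ref{setup} and finish the proof in \S\ref{proof}. The last section is not needed for Theorem \ref{main}. It reproves (\ref{a01}), so that Corollary \ref{cor} no longer depends on the K3 calculations of \cite{MOP}.

\section{The Segre integral as a degree.}\label{setup}
The class $\alpha=[\mo_S]-[\mo_S(-C)]$ depends only on the linear equivalence class of $C$, so we assume that $C$ itself is smooth and connected of genus one. Fix $n\geq1$. Let
\[Z:=\Sigma\cap(S^{[n]}\times C),\qquad \mf:=\mr(Z),\]
where, as everywhere below, the intersection is scheme-theoretic. Thus $\mf$ is a coherent sheaf on $S^{[n]}$ with fibre $H^0(\mo_{\xi\cap C})$ at $\xi$.

The next lemma is the classical computation behind the Thom--Porteous formula (\S14.4 in \cite{Fu}). Lemma 1.1 in \cite{EGL} applies the same computation to a different map of bundles.

\begin{lemma}\label{cycle}
There is a class $\gamma\in\mathrm{CH}_{2n-1}(\p(\mf))$ such that
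\[\int_{S^{[n]}}s_{2n}(\alpha^{[n]})=\deg\,(h_\mf^{2n-1}\cap\gamma).\]
\end{lemma}

\begin{proof}
The bundles $\ma:=\mo_S(-C)^{[n]}$ and $\mb:=\mo_S^{[n]}$ have rank $n$, and $\alpha^{[n]}=[\mb]-[\ma]$. By (b), the exact sequence $q^*\mo_S(-C)|_\Sigma\to\mo_\Sigma\to\mo_Z\to0$ pushes forward to an exact sequence
\[\ma\to\mb\to\mf\to0.\]
Let $\pi:\p(\mb)\to S^{[n]}$ be the projection. A quotient of $\mb$ factors through $\mf$ exactly when it kills the image of $\ma$. So $\p(\mf)\subset\p(\mb)$ is the zero scheme of the composite $\pi^*\ma\to\pi^*\mb\to\mo(1)$, which is a section of $\pi^*\ma^\vee(1)$. Since $\dim\p(\mb)=3n-1$, (d) gives $\gamma\in\mathrm{CH}_{2n-1}(\p(\mf))$ representing $c_n(\pi^*\ma^\vee(1))$. The class $h_\mb$ restricts to $h_\mf$, so by (c)
\begin{align*}
\deg\,(h_\mf^{2n-1}\cap\gamma)
&=\int_{\p(\mb)}h_\mb^{2n-1}\sum_{i=0}^n(-1)^i\pi^*c_i(\ma)\,h_\mb^{n-i}\\
&=\int_{S^{[n]}}\sum_{i=0}^nc_i(\ma)\,s_{2n-i}(\mb).
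\end{align*}
The last integrand is $s_{2n}(\alpha^{[n]})$, because $s(\alpha^{[n]})=c(\ma)s(\mb)$.
\end{proof}

\section{Proof of the main theorem.}\label{proof}

\subsection{Divisors up to translation.}
Let $D\subset C^n\times C$ be the divisor obtained by adding the graphs of the $n$ projections $C^n\to C$. It is finite and flat of degree $n$ over $C^n$, and its fibre over $x=(x_1,\dots,x_n)$ is the divisor $D_x=[x_1]+\dots+[x_n]$. Hence $\me:=\mr(D)$ is a vector bundle of rank $n$ on $C^n$. It is the pull-back of the secant bundle \cite{Sch} of $\mo_C$ on the symmetric product.

Choose an origin $0\in C$, making $C$ an algebraic group. Put $T:=C^{n-1}\times\{0\}\subset C^n$ and $\me_0:=\me|_T$, and define
\[\delta:C^n\to T,\qquad x\mapsto(x_1-x_n,\dots,x_{n-1}-x_n,0).\]
Since $\dim T=n-1$ and $\me_0$ has rank $n$, we have
\begin{equation}\label{dim}\dim\p(\me_0)=2n-2.\end{equation}

\begin{lemma}\label{transl}
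$\me\cong\delta^*\me_0$.
\end{lemma}

\begin{proof}
By base change $\delta^*\me_0\cong\mr(D')$, where $D'\subset C^n\times C$ is the sum of the graphs of the $n$ maps $x\mapsto x_i-x_n$. The automorphism $(x,y)\mapsto(x,y-x_n)$ of $C^n\times C$ carries $D$ onto $D'$. So $D\cong D'$ as schemes over $C^n$, and $\mr(D)\cong\mr(D')$.
\end{proof}

\subsection{A correspondence.}
Let $u,v$ be the projections of $S^{[n]}\times C^n$ to its two factors. Inside $S^{[n]}\times C^n\times C$, let $W$ be the intersection of the inverse images of $Z$ and $D$. It is finite over $S^{[n]}\times C^n$, with fibre $(\xi\cap C)\cap D_x$ over $(\xi,x)$. Put $\mg:=\mr(W)$. By (b) and Lemma \ref{transl} there are surjections
\[u^*\mf\to\mg,\qquad(\delta\circ v)^*\me_0\cong v^*\me\to\mg.\]
By (a) they induce a commutative diagram
\[\xymatrix@C=1.5cm{
\p(\mf)\ar[d]&\p(\mg)\ar[l]_{\phi}\ar[r]^{\psi}\ar[d]&\p(\me_0)\ar[d]\\
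S^{[n]}&S^{[n]}\times C^n\ar[l]_-{u}\ar[r]^-{\delta\circ v}&T}\]
in which
\begin{equation}\label{same}\phi^*\mo(1)\cong\mo_{\p(\mg)}(1)\cong\psi^*\mo(1).\end{equation}

\begin{lemma}\label{onto}
The morphism $\phi$ is surjective.
\end{lemma}

\begin{proof}
Let $\xi\in S^{[n]}$ be a closed point. Then $\xi\cap C$ is a subscheme of length at most $n$ of the smooth curve $C$, that is, an effective divisor of degree at most $n$. Adding points if necessary, we find $x\in C^n$ with $\xi\cap C\subset D_x$. At $(\xi,x)$ the map $u^*\mf\to\mg$ is the identity of $H^0(\mo_{\xi\cap C})$. So $\phi$ maps the fibre of $\p(\mg)$ over $(\xi,x)$ onto the fibre of $\p(\mf)$ over $\xi$. The image of $\phi$ thus contains every closed point, and it is closed.
\end{proof}

\subsection{The dimension count.}
\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cycle} it suffices to show that $\deg\,(h_\mf^{2n-1}\cap[Y])=0$ for every integral closed subscheme $Y\subset\p(\mf)$ of dimension $2n-1$. By Lemma \ref{onto} the fibre of $\phi$ over the generic point of $Y$ is nonempty. Take a closed point of this fibre and let $Y'\subset\p(\mg)$ be its closure. Then $Y'\to Y$ is surjective and generically finite, so $\phi_*[Y']=e[Y]$ with $e\geq1$. The projection formula and (\ref{same}) give
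\[e\deg\,(h_\mf^{2n-1}\cap[Y])=\deg\,(h_\mg^{2n-1}\cap[Y'])=\deg\,(h_{\me_0}^{2n-1}\cap\psi_*[Y']).\]
But $\psi_*[Y']$ lies in $\mathrm{CH}_{2n-1}(\p(\me_0))$, which is zero by (\ref{dim}).

For the last assertion, note that $|-K_{\p^2}|$ contains a smooth cubic.
\end{proof}

\section{A complement on the series $A_0$ and $A_1$.}
The proof of $A_3=A_0A_1$ in Corollary \ref{cor} did not use (\ref{a01}). We now derive (\ref{a01}) from this relation. The method, which identifies a Segre integral as a polynomial by locating its roots, is that of Voisin \cite{Vo} and of \S2 in \cite{MOP}. We apply it to sheaves on a line instead of bundles on a K3 surface.

Let $L$ be a line in $S=\p^2$ and put $\alpha_k:=[\mo_L(k)]$ for $k\in\bz$. This class has $c_1^2=1$, $c_1.K_S=-3$ and $c_2=1-k$, so
\begin{equation}\label{line}\ts_{\alpha_k}=A_0^{-k-2}A_1^{-2}.\end{equation}

\begin{prop}\label{binom}
For all $n\geq1$ and $k\in\bz$,
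\[\int_{S^{[n]}}s_{2n}(\alpha_k^{[n]})=\binom{k+1-n}{n}.\]
\end{prop}

\begin{proof}
Call the integral $P_n(k)$ and write $A_0^{-1}=1+az+\cdots$. By (\ref{line}), $P_n(k)$ is a polynomial in $k$, equal to $a^nk^n/n!$ plus terms of lower degree. As $P_1(k)=c_1(\alpha_k)^2-c_2(\alpha_k)=k$, we have $a=1$. It remains to show that $P_n$ vanishes at the $n$ integers $k$ with $n\leq k+1<2n$.

The ideal sheaf $\mi$ of $\Sigma$ is flat over $S^{[n]}$, with torsion free fibres $\mi_\xi$. The equation of $L$ gives a map $\mi\otimes q^*\mo(k-1)\to\mi\otimes q^*\mo(k)$ which is injective on every fibre. Hence it is injective and its cokernel $\mm$ is flat over $S^{[n]}$. The fibre $\mm_\xi=\mi_\xi\otimes\mo_L(k)$ has Euler characteristic $\chi(\mi_\xi(k))-\chi(\mi_\xi(k-1))=k+1$. The natural map $\mm_\xi\to\mo_L(k)$ has kernel of finite support and image $\mo_L(k-m)$, where $m\leq n$ is the length of $\xi\cap L$. Since $k-m\geq-1$, the sheaf $\mm_\xi$ has no higher cohomology.

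By cohomology and base change, $p_*\mm$ is a vector bundle of rank $k+1$ and the higher direct images vanish. From $[\mo_\Sigma]=1-[\mi]$ we get $\alpha_k^{[n]}=(k+1)[\mo_{S^{[n]}}]-[p_*\mm]$. So $s_{2n}(\alpha_k^{[n]})=c_{2n}(p_*\mm)$, which is zero because $k+1<2n$.
\end{proof}

Finally, since $dz=(1+2t)\,dt$,
\[\Res_{z=0}\frac{(1+t)^{k+2}}{1+2t}\frac{dz}{z^{n+1}}=\Res_{t=0}\,(1+t)^{k+1-n}\frac{dt}{t^{n+1}}=\binom{k+1-n}{n}.\]
Proposition \ref{binom} and (\ref{line}) therefore give $A_0^{-k-2}A_1^{-2}=(1+t)^{k+2}(1+2t)^{-1}$ for all $k$. The cases $k=-2$ and $k=-1$ yield (\ref{a01}).

\end{document}
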